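\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\sgn{\operatorname{sgn}}
\def\one{\mathbf 1}
\def\Z{\mathbb Z}

\begin{document}

\title[The minimax regret for three experts]
{Evaluation of the minimax regret for three experts by binomial sums
involving absolute values}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that, in prediction with the advice of three experts over a known
number $T$ of rounds, the minimax regret equals
$$
\frac{4n}{3\cdot4^n}\binom{2n}n\quad\text{for }T=2n-1,
\qquad
\frac{4n+1}{3\cdot4^n}\binom{2n}n\quad\text{for }T=2n.
$$
We give optimal strategies for both players, and we compute exactly by how
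much the comb strategy of Gravin, Peres and Sivan falls short. The proof
restricts the game to an ordered region, where everything reduces to two
fundamental binomial sums and to binomial coefficients. For odd~$T$, the
evaluation extends to any number of experts, provided that in each round
all experts but at most one have the same gain.
\end{abstract}

\maketitle

\section{Introduction}

Prediction with expert advice (see \cite{CBL}) is a game of $T$ rounds. In
each round a learner chooses a probability vector $q$ on $N$ experts, and an
adversary chooses a gain vector $g\in\{0,1\}^N$. Expert $i$ earns $g_i$, and
the learner earns $q\cdot g$. The {\it regret\/} is the total gain of the best
expert minus that of the learner. We write $R_N(T)$ for its minimax value.
In 1965, Cover \cite{Cover} solved the game for two experts. His result is
\begin{equation}\label{eq:Cover}
R_2(T)=\frac1{2^{T+1}}\sum_{k=0}^T|2k-T|\binom Tk
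=\frac n{4^n}\binom{2n}n,\qquad n=\lceil T/2\rceil .
\end{equation}
With a third expert, the adversary has several sensible moves, and the best
one depends on the position and on the number of rounds left.

Gravin, Peres and Sivan \cite{GPS} asked for the precisely optimal
strategies and regret for a small number of experts. They found them for three
experts when the game stops at a geometrically distributed time. For a fixed
horizon, they raised the question of whether an optimal learner has a simple
description, and answered it for two experts. Abbasi-Yadkori, Bartlett and
Gabillon \cite{ABG} then proved
$$
R_3(T)=\sqrt{8T/(9\pi)}+O(\log^2T).
$$
Kobzar, Kohn and Wang \cite{KKW} obtained the same leading term, with an
error of logarithmic order, from a partial differential equation. To our
knowledge, no exact formula valid for all $T$ has been found for any $N\ge3$.

In this paper we solve the game with three experts and a fixed horizon. We
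prove (see Theorem~\ref{thm:value}) that, for all $n\ge1$,
\begin{equation}\label{eq:main}
R_3(2n-1)=\frac{4n}{3\cdot4^n}\binom{2n}n,\qquad
R_3(2n)=\frac{4n+1}{3\cdot4^n}\binom{2n}n .
\end{equation}
An optimal learner does have a simple description
(Theorem~\ref{thm:match}): simulate a certain explicit adversary to the end of
the game, let a fair coin decide whether to add one extra round, and follow
the expert who wins the simulation. We also evaluate the game from every
position of suitable parity (Theorem~\ref{thm:pos}), and we treat a version
with arbitrarily many experts (Theorem~\ref{thm:N}).

Our method has parallels in the work of Krattenthaler and Schneider \cite{KS}
on binomial double sums involving absolute values. They use symmetry to pass
to the region $0\le i\le j$, where the absolute values disappear. There they
reduce all their sums to a few fundamental ones, most of which telescope. They
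also prove an inequality by writing the difference of its two sides as a
combination of binomial terms whose signs can be read off. We apply similar
steps to the recursion that defines the value of the game. As the payoff is
piecewise linear, single sums suffice in our case, and their expansions of
higher powers are not needed. The fundamental sums are treated in
Section~\ref{sec:fund}, and the passage to the ordered region in
Section~\ref{sec:fold}. The resulting inequalities,
Propositions~\ref{prop:upper} and~\ref{prop:lower} in Section~\ref{sec:main},
are the core of the paper. The theorems are deduced from them in
Section~\ref{sec:formulae}.

The last section concerns the {\it comb strategy\/} for the adversary,
proposed in \cite{GPS} and shown in \cite{ABG} to be optimal for three experts
up to $O(\log^2T)$. We determine its deficit exactly (Theorem~\ref{thm:comb}).
The deficit is positive for every $T$, and it is asymptotic to
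$\frac29\sqrt{2/(\pi T)}$.

The shape of our potential function \eqref{eq:F} is not new. It is a lattice
version of the ``max potential'' of \cite{KKW}, and for three experts the same
coordinates and weights occur in the solutions for geometric stopping in
\cite{GPS,DK}. The adversary in Proposition~\ref{prop:lower} is essentially the
one of \cite{GPS}. What we add is the observation that the lattice potential,
once averaged over two consecutive horizons, satisfies the required inequality
with no error term, and that the resulting bound is attained for both
parities of~$T$.

For four and five experts, the continuum limit of the game has been solved in
\cite{BEZ} and \cite{CD2}, respectively (see also \cite{CD1,BEK} for five
experts with geometric stopping). These results give the leading term of the
regret. We make no claim about the exact value of $R_N(T)$ for $N\ge4$.

\section{The fundamental lemmas}\label{sec:fund}

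For integers $t\ge0$ and $m$, let
$$
p_t(m)=2^{-t}\binom t{(t+m)/2},
$$
which is understood to be zero if $t+m$ is odd or $|m|>t$. Our two fundamental
sums are
$$
A_t(m)=\sum_j|m+j|\,p_t(j),\qquad B_t(m)=\sum_j\sgn(m+j)\,p_t(j),
$$
where $\sgn0=0$. As functions of $m$, $p_t$ and $A_t$ are even, while $B_t$ is
odd, non-decreasing, and at most~$1$. By Pascal's rule, each of
$f=p,A,B$ satisfies
\begin{equation}\label{eq:Pascal}
f_{t+1}(m)=\tfrac12\big(f_t(m+1)+f_t(m-1)\big).
\end{equation}
For any quantity $f_t$ depending on $t$, we put
$$
\bar f_t=\tfrac12(f_t+f_{t+1}).
$$
Lemmas~\ref{lem:shift} and~\ref{lem:time} reduce shifts of the parameters of
$A_t(m)$ to the fundamental sums, Lemma~\ref{lem:tele} serves to obtain closed
forms, and Lemma~\ref{lem:mono} supplies the signs.

\begin{lemma}\label{lem:shift}
For all integers $t\ge0$, $h\ge1$ and $m$, we have
\begin{equation}\label{eq:shift}
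A_t(m\pm h)=A_t(m)\pm hB_t(m)+h\,p_t(m)
+2\sum_{i=1}^{h-1}(h-i)\,p_t(m\pm i).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:time}
For all integers $t\ge0$ and $m$, we have $A_{t+1}(m)=A_t(m)+p_t(m)$.
\end{lemma}

\begin{lemma}\label{lem:tele}
For all non-negative integers $t$ and $m$ with $t+m$ odd, we have
\begin{equation}\label{eq:tele}
A_t(m)=mB_t(m)+(t+m+1)\,p_t(m+1).
\end{equation}
In particular, for $n\ge1$,
\begin{equation}\label{eq:A0}
A_{2n-1}(0)=A_{2n}(0)=\frac{2n}{4^n}\binom{2n}n .
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:mono}
For all non-negative integers $t$ and $m$, we have
$\bar p_t(m)\ge\bar p_t(m+1)$.
\end{lemma}

The last statement is false for $p_t$ itself, which vanishes at every second
integer. This is why we average over two horizons.

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
Write $[\mathcal S]=1$ if the statement $\mathcal S$ is true, and
$[\mathcal S]=0$ otherwise. For every integer $y$, we have
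$$
|y+h|=|y|+h\sgn y+h\,[y=0]+2\sum_{i=1}^{h-1}(h-i)\,[y=-i],
$$
as one checks separately for $y>0$, $y=0$, $-h<y<0$, and $y\le-h$. Put $y=m+j$,
multiply by $p_t(j)$, and sum over~$j$. This gives \eqref{eq:shift} with the
upper signs. The version with the lower signs follows on replacing $m$
by~$-m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:time}]
Insert \eqref{eq:shift} with $h=1$ in \eqref{eq:Pascal}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tele}]
We have $A_t(m)-mB_t(m)=\sum_jj\sgn(m+j)\,p_t(j)$. The terms with $|j|<m$ cancel
in pairs, and those with $|j|=m$ vanish because $t+m$ is odd. What remains is
$\sum_{j>m}2j\,p_t(j)$. This sum telescopes,\footnote{The evaluation goes back
to de Moivre, see \cite{DZ}. The same identity is used in
\cite[Sec.~2]{KS}.} since
$$
2j\,p_t(j)=(t+j)\,p_t(j)-(t+j+2)\,p_t(j+2),
$$
and \eqref{eq:tele} follows. For \eqref{eq:A0}, take $m=0$ and $t=2n-1$, and
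use $p_{2n-1}(1)=p_{2n}(0)$, $p_{2n-1}(0)=0$, and Lemma~\ref{lem:time}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mono}]
By \eqref{eq:Pascal}, we have
$4\bar p_t(m)=p_t(m-1)+2p_t(m)+p_t(m+1)$. Hence
$$
4\big(\bar p_t(m)-\bar p_t(m+1)\big)
=\big(p_t(m-1)-p_t(m+1)\big)+\big(p_t(m)-p_t(m+2)\big).
$$
For $m\ge0$, both differences are non-negative, by the symmetry and
unimodality of the binomial coefficients.
\end{proof}

\section{Reduction to the ordered region}\label{sec:fold}

Let $e_1,\dots,e_N$ be the standard unit vectors and $\one$ their sum. Adding
a multiple of $\one$ to a gain vector does not change the regret. Modulo
$\one$, the vectors in $\{0,1\}^N$ with $N=2$ or $N=3$ are precisely those of
$$
\mathcal G=\{0,\pm e_1,\dots,\pm e_N\}.
$$
It costs little to let $N\ge2$ be arbitrary, so we study the game with gain
vectors in~$\mathcal G$.

A {\it position\/} is the vector $x\in\Z^N$ of the total gains of the experts.
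Let $V_t(x)$ be the minimax value, with $t$ rounds left, of the final total of
the best expert minus the learner's gain in these rounds. Thus
\begin{equation}\label{eq:rec}
V_0(x)=\max_ix_i,\qquad
V_{t+1}(x)=\min_q\,\max_{g\in\mathcal G}\big(V_t(x+g)-q\cdot g\big),
\end{equation}
where $q$ runs over all probability vectors. For $N\le3$ we have
$V_T(0)=R_N(T)$. If $g$ is a random element of $\mathcal G$ with mean
$\lambda\one$, then $q\cdot g$ has mean $\lambda$ for every~$q$, so that
\begin{equation}\label{eq:bal}
V_{t+1}(x)\ge\mathbb E\,V_t(x+g)-\lambda .
\end{equation}

The function $V_t$ is symmetric in $x_1,\dots,x_N$. It therefore suffices to
consider {\it ordered\/} positions, meaning that $x_1\ge\dots\ge x_N$. For
these we put $z_0=0$ and
$$
z_l=x_1+\dots+x_l-l\,x_{l+1},\qquad w_l=\frac1{l(l+1)},\qquad 1\le l\le N-1 .
$$
Since
\begin{equation}\label{eq:gaps}
z_l-z_{l-1}=l\,(x_l-x_{l+1}),
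\end{equation}
we have $0\le z_1\le\dots\le z_{N-1}$. Let $\mu(x)$ be the arithmetic mean of
the~$x_i$. For ordered $x$, we define
\begin{align}
F_t(x)&=\mu(x)+\sum_{l=1}^{N-1}w_l\,A_t(z_l),\label{eq:F}\\
\pi_{t,k}(x)&=\frac1N-\frac1k\,B_t(z_{k-1})+\sum_{l=k}^{N-1}w_l\,B_t(z_l),
\qquad1\le k\le N,\label{eq:pi}
\end{align}
and we extend $F_t$ to $\Z^N$ by symmetry. The mean of $x_1,\dots,x_l$ exceeds
the mean of $x_1,\dots,x_{l+1}$ by $w_lz_l$. Summing over $l$, we find
$F_0=V_0$. Furthermore, by Lemma~\ref{lem:time},
\begin{equation}\label{eq:Ftime}
F_{t+1}(x)=F_t(x)+\sum_{l=1}^{N-1}w_l\,p_t(z_l)\ge F_t(x).
\end{equation}

\begin{lemma}\label{lem:prob}
For ordered $x$, the vector $\pi_t(x)=(\pi_{t,1}(x),\dots,\pi_{t,N}(x))$ is a
probability vector. If $x_k=x_{k+1}$, then $\pi_{t,k}(x)=\pi_{t,k+1}(x)$.
\end{lemma}

\begin{proof}
In $\sum_k\pi_{t,k}$, the coefficient of $B_t(z_l)$ is $l\,w_l-\frac1{l+1}=0$
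for $l\ge1$, and $B_t(z_0)=0$. Hence the sum equals~$1$. The other assertions
follow from
\begin{equation}\label{eq:pidiff}
\pi_{t,N}=\frac{1-B_t(z_{N-1})}N\ge0,\qquad
\pi_{t,k}-\pi_{t,k+1}=\frac{B_t(z_k)-B_t(z_{k-1})}k\ge0,
\end{equation}
together with \eqref{eq:gaps}.
\end{proof}

Consequently, $\pi_t(x)$ can be defined for every position by relabelling the
experts, and it does not matter how ties are broken. Now let $x$ be ordered,
and consider a move $g=\pm e_k$. Among the indices $i$ with $x_i=x_k$, replace
$k$ by the smallest if the sign is~$+$, and by the largest if the sign is~$-$.
This changes neither $F_t(x+g)$ nor $\pi_t(x)\cdot g$, and it makes $x+g$
ordered. Thus, up to such a replacement, the next lemma covers every non-zero
move.

\begin{lemma}\label{lem:step}
If $x$ and $x\pm e_k$ are ordered, then
\begin{equation}\label{eq:step}
F_t(x\pm e_k)\mp\pi_{t,k}(x)=F_{t+1}(x)+E^\pm_{t,k}(x),
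\end{equation}
where $E^\pm_{t,1}=E^\pm_{t,2}=0$ and, for $k\ge3$,
\begin{equation}\label{eq:E}
E^\pm_{t,k}(x)=w_{k-1}\bigg((k-2)\,p_t(z_{k-1})
+2\sum_{i=1}^{k-2}(k-1-i)\,p_t(z_{k-1}\mp i)\bigg)
-\sum_{l=1}^{k-2}w_l\,p_t(z_l).
\end{equation}
\end{lemma}

\begin{proof}
The move changes $\mu(x)$ by $\pm1/N$, each $z_l$ with $l\ge k$ by $\pm1$, and
$z_{k-1}$ by $\mp(k-1)$. The remaining $z_l$ stay fixed. We apply
Lemma~\ref{lem:shift} with $h=1$ and with $h=k-1$. Since $(k-1)w_{k-1}=1/k$,
the term $\pm1/N$ and the terms containing $B_t$ add up to $\pm\pi_{t,k}(x)$.
Therefore
\begin{multline*}
F_t(x\pm e_k)\mp\pi_{t,k}(x)=F_t(x)+\sum_{l=k}^{N-1}w_l\,p_t(z_l)\\
+w_{k-1}\bigg((k-1)\,p_t(z_{k-1})
+2\sum_{i=1}^{k-2}(k-1-i)\,p_t(z_{k-1}\mp i)\bigg),
\end{multline*}
where the second line is absent for $k=1$. Comparison with \eqref{eq:Ftime}
gives the claim.
\end{proof}

\section{Main results}\label{sec:main}

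We now enclose $V_t$ between $F_t$ and $\bar F_t$, by means of the following
two strategies.

\smallskip
The {\it learner\/} $\mathcal L$ plays $\bar\pi_t(x)$, where $x$ is the
current position and $t$ is the number of rounds that follow the current one.

\smallskip
The {\it adversary\/} $\mathcal A$ plays $e_k$, with $k$ uniformly
distributed, if all experts are tied. Otherwise it selects a leading expert
$k$, and plays $e_k$ or $-e_k$ with probability $\frac12$ each.

\begin{proposition}\label{prop:upper}
For all $t\ge0$, $x\in\Z^N$ and $g\in\mathcal G$, we have
\begin{equation}\label{eq:super}
\bar F_t(x+g)-\bar\pi_t(x)\cdot g\le\bar F_{t+1}(x).
\end{equation}
Consequently $V_t(x)\le\bar F_t(x)$, and $\mathcal L$ guarantees this bound.
\end{proposition}

\begin{proof}
For $g=0$, this follows from \eqref{eq:Ftime}. Otherwise we may assume that
$g=\pm e_k$ and that $x$ and $x+g$ are ordered. We average \eqref{eq:step} over
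$t$ and $t+1$. The left-hand side of \eqref{eq:super} then exceeds the
right-hand side by $\bar E^\pm_{t,k}(x)$. This is zero for $k\le2$. For $k\ge3$
it is the expression \eqref{eq:E} with $\bar p_t$ in place of~$p_t$.

The positive coefficients in \eqref{eq:E} add up to
$$
w_{k-1}\big((k-2)+(k-1)(k-2)\big)=\frac{k-2}{k-1}=\sum_{l=1}^{k-2}w_l,
$$
so they balance the negative ones. The arguments $z_1,\dots,z_{k-2}$ of the
negative terms lie between $0$ and $z_{k-2}$. The arguments of the positive
terms are all at least $z_{k-2}$. This is clear for $g=-e_k$. For $g=e_k$ we
have $x_{k-1}>x_k$, because $x+g$ is ordered, and then
$z_{k-1}\ge z_{k-2}+k-1$ by \eqref{eq:gaps}. Lemma~\ref{lem:mono} now yields
$$
\bar E^\pm_{t,k}(x)\le\frac{k-2}{k-1}\,\bar p_t(z_{k-2})
-\frac{k-2}{k-1}\,\bar p_t(z_{k-2})=0,
$$
which proves \eqref{eq:super}.

By Lemma~\ref{lem:prob}, $\bar\pi_t(x)$ is a probability vector. Since
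$V_0=F_0\le\bar F_0$, the last assertion follows from \eqref{eq:rec} and
\eqref{eq:super} by induction on~$t$.
\end{proof}

For $N=3$, let $\mathcal D=\Z^3$. For other $N$, let $\mathcal D$ be the set of
positions in which at least $N-1$ experts share the lowest total. In both
cases $\mathcal D$ contains the origin, and $\mathcal A$ never leaves
$\mathcal D$.

\begin{proposition}\label{prop:lower}
For all $t\ge0$ and $x\in\mathcal D$, we have $V_t(x)\ge F_t(x)$, and
$\mathcal A$ achieves $F_t(x)$ in expectation against every learner.
\end{proposition}

\begin{proof}
Let $x\in\mathcal D$ be ordered, and let $g$ be the move of $\mathcal A$. Its
mean is $\lambda\one$, where $\lambda=1/N$ if all experts are tied and
$\lambda=0$ otherwise. By $F_0=V_0$, \eqref{eq:bal} and induction, it suffices
to show that
\begin{equation}\label{eq:sub}
\mathbb E\,F_t(x+g)-\lambda=F_{t+1}(x).
\end{equation}

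If all experts are tied, then $\pi_{t,1}(x)=1/N$ and
$F_t(x+e_k)=F_t(x+e_1)$ for every~$k$. Hence \eqref{eq:sub} is \eqref{eq:step}
for the move~$e_1$.

Otherwise, by the definition of $\mathcal D$, at most two experts share the
lead, and we may take $g=\pm e_1$. By \eqref{eq:step}, we have
$F_t(x+e_1)=F_{t+1}(x)+\pi_{t,1}(x)$. We claim that also
$F_t(x-e_1)=F_{t+1}(x)-\pi_{t,1}(x)$. If $x_1>x_2$, this is \eqref{eq:step} for
the move $-e_1$. If $x_1=x_2>x_3$, it is \eqref{eq:step} for the move $-e_2$,
combined with symmetry and Lemma~\ref{lem:prob}. The average of the two
identities is \eqref{eq:sub}.
\end{proof}

\section{Formulae for the minimax regret}\label{sec:formulae}

In Theorems~\ref{thm:value}--\ref{thm:match} we have $N=3$. For an ordered
position we abbreviate
$$
a=z_1=x_1-x_2,\qquad c=z_2=x_1+x_2-2x_3 .
$$
Thus $0\le a\le c$ and $a\equiv c\pmod2$, and \eqref{eq:F} and \eqref{eq:pi}
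become
\begin{gather}
F_t(x)=\mu(x)+\tfrac12A_t(a)+\tfrac16A_t(c),\label{eq:F3}\\
\pi_t(x)=\Big(\tfrac13+\tfrac12B_t(a)+\tfrac16B_t(c),\ \
\tfrac13-\tfrac12B_t(a)+\tfrac16B_t(c),\ \
\tfrac13-\tfrac13B_t(c)\Big).\label{eq:pi3}
\end{gather}

\begin{theorem}\label{thm:value}
The evaluations \eqref{eq:main} hold for all $n\ge1$. The learner $\mathcal L$
is optimal for every~$T$. For odd $T$, the adversary $\mathcal A$ is optimal.
For even $T$, it is optimal for the adversary to give gain $0$ to a uniformly
chosen expert and gain $1$ to the other two in the first round, and to follow
$\mathcal A$ afterwards.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:upper} and~\ref{prop:lower} and by
\eqref{eq:Ftime}, we have
\begin{equation}\label{eq:sandwich}
\tfrac23A_T(0)\le R_3(T)\le\tfrac23A_T(0)+\tfrac13p_T(0).
\end{equation}
If $T$ is odd, then $p_T(0)=0$, and the two bounds coincide.

Let $T=2n$. Modulo $\one$, the first move described in the theorem is $-e_k$
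with $k$ uniformly distributed, and it has mean $-\frac13\one$. We use
\eqref{eq:bal}, Proposition~\ref{prop:lower}, and \eqref{eq:step} for the move
$-e_3$, and obtain
$$
R_3(2n)\ge F_{2n-1}(-e_3)+\tfrac13=F_{2n}(0)+E^-_{2n-1,3}(0).
$$
According to \eqref{eq:E},
$$
E^-_{2n-1,3}(0)=\tfrac16\big(p_{2n-1}(0)+2p_{2n-1}(1)\big)
-\tfrac12p_{2n-1}(0)=\tfrac13p_{2n}(0).
$$
So the upper bound in \eqref{eq:sandwich} is attained in this case as well.
Substitution of \eqref{eq:A0} gives \eqref{eq:main}.
\end{proof}

For half of all starting positions, the value is a linear combination of four
functions, apart from the term $\mu(x)$.

\begin{theorem}\label{thm:pos}
Let $x\in\Z^3$ be ordered, and let $t\ge0$. Then
\begin{equation}\label{eq:twosided}
0\le V_t(x)-F_t(x)\le\tfrac14p_t(a)+\tfrac1{12}p_t(c).
\end{equation}
If $t+a$ is odd, then
\begin{equation}\label{eq:pos}
V_t(x)=\mu(x)+\frac a2B_t(a)+\frac c6B_t(c)
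+\frac{t+a+1}2\,p_t(a+1)+\frac{t+c+1}6\,p_t(c+1).
\end{equation}
If in addition $t\ge1$, then the move $\bar\pi_{t-1}(x)$ of $\mathcal L$ is the
only optimal move of the learner.
\end{theorem}

\begin{proof}
The bounds \eqref{eq:twosided} restate $F_t\le V_t\le\bar F_t$. If $t+a$ is
odd, then $p_t(a)=p_t(c)=0$, so that $V_t(x)=F_t(x)=\bar F_t(x)$. Now
\eqref{eq:pos} follows from Lemma~\ref{lem:tele}.

For the last assertion, let $q=\bar\pi_{t-1}(x)$, and let $q'$ be any optimal
move. We consider $g\in\{\pm e_1,\pm e_2\}$ if $x_2>x_3$, and
$g\in\{e_1,e_2,e_3\}$ if $x_2=x_3$. The replacement described before
Lemma~\ref{lem:step} turns each of these into a move with $k\le2$. Such a move
changes $a$ by~$\pm1$, so that $V_{t-1}(x+g)=\bar F_{t-1}(x+g)$ by the first
part. It also gives equality in \eqref{eq:super}. Hence
$$
V_{t-1}(x+g)-q\cdot g=V_t(x)\ge V_{t-1}(x+g)-q'\cdot g,
$$
that is, $q'\cdot g\ge q\cdot g$ for all these~$g$. Since $q$ and $q'$ are
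probability vectors, this forces $q'=q$ in both cases.
\end{proof}

The next theorem identifies $\mathcal L$ as a {\it probability matching\/}
algorithm in the sense of~\cite{GPS}.

\begin{theorem}\label{thm:match}
Let $\mathcal A$ play $t$ rounds from $x\in\Z^3$, and then choose a winner
uniformly among the leading experts. Expert $k$ is the winner with probability
$\pi_{t,k}(x)$. Hence $\mathcal L$ follows each expert with the probability of
winning a simulation of $t$ or $t+1$ rounds, both lengths being equally
likely.
\end{theorem}

\begin{proof}
We use induction on~$t$. As $B_0=\sgn$, it follows from \eqref{eq:pidiff} that
$\pi_0(x)$ is the uniform distribution on the leaders. If all experts are
tied, then both distributions are uniform for every~$t$.

Otherwise, let $x$ be ordered, so that $x_1>x_3$, and let $\mathcal A$ play
$\pm e_1$. The third coordinate of $x\pm e_1$ is still minimal, and $(a,c)$
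becomes $(a\pm1,c\pm1)$. If $a-1=-1$, then the first two experts exchange
ranks, but \eqref{eq:pi3} remains valid because $B_t$ is odd. Thus
\eqref{eq:Pascal} gives
$\frac12\big(\pi_t(x+e_1)+\pi_t(x-e_1)\big)=\pi_{t+1}(x)$, as required.
\end{proof}

We finally return to an arbitrary number of experts.

\begin{theorem}\label{thm:N}
For all $N\ge2$ and $n\ge1$, the game with $N$ experts and gain vectors in
$\mathcal G$ satisfies
$$
V_{2n-1}(0)=\frac{N-1}N\cdot\frac{2n}{4^n}\binom{2n}n,\qquad
0\le V_{2n}(0)-V_{2n-1}(0)\le\frac{N-1}{2N\cdot4^n}\binom{2n}n .
$$
For odd horizons, $\mathcal L$ and $\mathcal A$ are optimal.
\end{theorem}

\begin{proof}
We have $w_1+\dots+w_{N-1}=(N-1)/N$. Propositions~\ref{prop:upper}
and~\ref{prop:lower} therefore give
$$
\tfrac{N-1}N\,A_T(0)\le V_T(0)\le\tfrac{N-1}N\big(A_T(0)+\tfrac12p_T(0)\big).
$$
It remains to use \eqref{eq:A0} and $p_{2n-1}(0)=0$.
\end{proof}

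\begin{remark}
(1) For $T=1,\dots,6$, the values of $R_3(T)$ are
$\frac23,\frac56,1,\frac98,\frac54,\frac{65}{48}$. By Stirling's formula, both
cases of \eqref{eq:main} give
$$
R_3(T)=\sqrt{\frac{8T}{9\pi}}\,\Big(1+\frac1{4T}+O(T^{-2})\Big).
$$

\medskip
(2) The value \eqref{eq:main} is the same for gains in $[0,1]^3$, and
Theorem~\ref{thm:N} holds for gains in the unit ball of the $\ell_1$-norm. The
argument is standard (cf.\ \cite{GPS,LS}). After each round, replace the gain
vector by an independent random vertex of the cube or ball with the same mean,
and let the learner play the expectation of the move that $\mathcal L$ would
make on the modified sequence. The learner's gain is then the expected gain of
$\mathcal L$. By Jensen's inequality, the total of the best expert is at most
its expected total in the modified sequence.

\medskip
(3) We have not evaluated $V_t(x)$ for three experts when $t+a$ is even and the
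experts are not all tied, nor $V_{2n}(0)$ for $N\ge4$. In these cases,
Theorems~\ref{thm:pos} and~\ref{thm:N} leave an uncertainty of order
$t^{-1/2}$ and $n^{-1/2}$, respectively.
\end{remark}

\section{An inequality for the comb strategy}\label{sec:comb}

With three experts, the comb strategy ranks the experts by their totals and
plays $(1,0,1)$ or $(0,1,0)$ with probability $\frac12$ each. All experts have
the same expected gain, so the expected regret $K(T)$ after $T$ rounds does not
depend on the learner. We put
$$
\Sigma_n=\sum_{k=0}^{n-1}\binom{2k}k .
$$

\begin{theorem}\label{thm:comb}
For all $n\ge1$, we have
\begin{equation}\label{eq:gap}
R_3(2n-1)-K(2n-1)=\frac{2\,\Sigma_n}{3\cdot4^n},\qquad
R_3(2n)-K(2n)=\frac1{3\cdot4^n}\bigg(\binom{2n}n-\Sigma_n\bigg).
\end{equation}
In particular, for all $T\ge1$ and $n=\lceil T/2\rceil$,
\begin{equation}\label{eq:gapineq}
0<R_3(T)-K(T)\le\frac1{3\cdot4^n}\binom{2n}n,
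\end{equation}
and $R_3(T)-K(T)\sim\frac29\sqrt{2/(\pi T)}$ as $T\to\infty$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:value}, $R_3(T)$ equals the upper bound in
\eqref{eq:sandwich}. Lemma~\ref{lem:comb} below therefore gives
$$
R_3(T)-K(T)=\tfrac13p_T(0)+\tfrac16X_T,
$$
and \eqref{eq:gap} follows from Lemma~\ref{lem:X}.

For $n\ge1$ we have $\binom{2n+2}{n+1}\ge3\binom{2n}n$. By induction, this
implies $0<\Sigma_n\le\frac12\binom{2n}n$, which proves \eqref{eq:gapineq}.
Finally, the ratio $\binom{2n-2i}{n-i}\big/\binom{2n}n$ is at most $2^{-i}$,
and it tends to $4^{-i}$ for fixed~$i$. By dominated convergence,
$\Sigma_n\sim\frac13\binom{2n}n$. Both expressions in \eqref{eq:gap} are
therefore asymptotic to $\frac29\,4^{-n}\binom{2n}n$, and Stirling's formula
completes the proof.
\end{proof}

Let $\chi(j)$ be $0$, $1$ or $-1$ according as $j\equiv0$, $1$ or $2\pmod3$,
and let
$$
X_T=\sum_j\chi(|j|)\,p_T(j).
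$$

\begin{lemma}\label{lem:comb}
For all $T\ge0$, we have $K(T)=\frac23A_T(0)-\frac16X_T$.
\end{lemma}

\begin{proof}
Modulo $\one$, the comb strategy plays $\pm e_2$ in an ordered position. Hence
$K(T)=K_T(0)$, where the symmetric functions $K_t$ are defined by $K_0=V_0$ and
\begin{equation}\label{eq:K}
K_{t+1}(x)=\tfrac12\big(K_t(x+e_2)+K_t(x-e_2)\big),\qquad x\text{ ordered}.
\end{equation}
Put $C_0(m)=m$ for $m\ge0$ and $C_0(m)=|m|-2\chi(|m|)$ for $m<0$, and let
$C_t(m)=\sum_jC_0(m+j)\,p_t(j)$. Then $C_t$ satisfies \eqref{eq:Pascal}.
Moreover, for all integers $m$,
\begin{equation}\label{eq:wall}
C_t(m+2)-C_t(m-1)=3\big(A_t(m+1)-A_t(m)\big).
\end{equation}
It suffices to check this for $t=0$. There, for $m\ge1$ it is trivial, for
$m\le-3$ it follows from the periodicity of $\chi$, and for $m=0,-1,-2$ it
follows from $C_0(-1)=-1$, $C_0(-2)=4$ and $C_0(-3)=3$.

We claim that, for ordered $x$,
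\begin{equation}\label{eq:Kform}
K_t(x)=\mu(x)+\tfrac12A_t(a)+\tfrac16C_t(c).
\end{equation}
For $t=0$ this is the identity $V_0=F_0$. Assume it for some~$t$. After
reordering, $x+e_2$ has coordinates $(|a-1|,c+1)$. If $c>a$, then $x-e_2$ has
coordinates $(a+1,c-1)$. If $c=a$, then $x-e_2$ has coordinates $(a,a+2)$
instead. However, \eqref{eq:wall} with $m=a$ shows that
$\frac12A_t(a)+\frac16C_t(a+2)=\frac12A_t(a+1)+\frac16C_t(a-1)$. Since $A_t$
is even, we have in all cases
$$
K_t(x\pm e_2)=\mu(x)\pm\tfrac13+\tfrac12A_t(a\mp1)+\tfrac16C_t(c\pm1).
$$
Now \eqref{eq:K} and \eqref{eq:Pascal} give \eqref{eq:Kform} for $t+1$.

The lemma is the case $x=0$, because $C_T(0)=A_T(0)-X_T$.
\end{proof}

\begin{lemma}\label{lem:X}
For all $T\ge1$, we have $X_T=(-2)^{1-T}\,\Sigma_{\lceil T/2\rceil}$.
\end{lemma}

\begin{proof}
For every integer $j$, we have
$\chi(|j+1|)+\chi(|j-1|)=-\chi(|j|)+2\,[j=0]$. Together with
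\eqref{eq:Pascal}, this gives $X_{t+1}=-\frac12X_t+p_t(0)$, that is,
$$
(-2)^tX_{t+1}-(-2)^{t-1}X_t=(-2)^t\,p_t(0).
$$
The right-hand side is $\binom{2k}k$ for $t=2k$, and zero for odd~$t$. We sum
over $0\le t<T$ and use $X_0=0$.\footnote{Identities linking partial sums of
central binomial coefficients with $\chi$ are known from the study of
congruences, cf.\ \cite{PS}.}
\end{proof}

\end{document}
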